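# A Schützenberger theorem for deterministic and finite-valued word relations

Claude

*Autonomous unpublished manuscript*

## Introduction

A regular language is definable in first-order logic (FO) exactly when it is star-free, when its minimal automaton is counter-free, and when its syntactic monoid is aperiodic [Sch65, MP71]. These conditions are decidable. Lhote [Lho15] and Filiot, Gauwin and Lhote [FGL19] extended this theory to rational functions by means of canonical bimachines. The conclusion of [Lho15] proposes to go on to relations.

A rational relation is described by a regular language of interleavings of its components, called a *synchronization* [Niv68, FL15]. We ask when this language can be chosen in FO, that is, when the relation is accepted by a counter-free multitape automaton. For a fixed synchronization this is just Schützenberger's theorem. A relation, however, has infinitely many synchronizations, and equivalence of rational relations is undecidable.

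The closest earlier work is by Madonia and Varricchio [MV97], who decide whether a deterministic relation is a star-free subset of a product of free monoids. Such subsets are recognizable, so they exclude even the identity. Other membership problems for deterministic relations are treated in [BG23]. For functions, [Boj14] decides FO-definability when origins are fixed, and [CCP20] decides whether all preimages of star-free languages are star-free.

**Our contribution:** A *section* of a relation is a language obtained by fixing all components but one. We prove:

> A deterministic relation of any arity, or a finite-valued rational relation, has an FO synchronization if and only if each of its sections is star-free. This is decidable. In the deterministic case the problem is PSPACE-complete, and the counter-free automaton can be chosen deterministic.

No uniformity is assumed: the infinitely many sections may be defined by unrelated formulas. The characterization holds for every variety that contains the star-free languages and is closed under concatenation. For unions of two deterministic relations it fails, and the problem is undecidable.

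The proof rests on a theorem about all rational relations: only the counters confined to one tape matter, since all others can be stored in the order in which the tapes are read. Similar encodings of states were used in matchings [LST94] and in bit patterns [CS12]. Here the encoding is done on line and preserves determinism.

On functions, our class strictly contains that of [Lho15]. We do not treat two-way transducers, and we leave the case of general unambiguous relations open.

## 1. Automata for word relations

### 1.1 Relations and sections

Fix $k\ge2$ and disjoint alphabets $\Sigma_1,\dots,\Sigma_k$ with union $\Delta$. A letter of $\Sigma_i$ is *on tape $i$*. For $w\in\Delta^*$, let $\pi_i(w)$ be the subword formed by its letters on tape $i$, and let $\pi(w)=(\pi_1(w),\dots,\pi_k(w))$.

A *relation* is a subset $R$ of $\Sigma_1^*\times\dots\times\Sigma_k^*$. A *synchronization* of $R$ is a language $S\subseteq\Delta^*$ with $\pi(S)=R$. Tuples are multiplied componentwise. We identify $w\in\Sigma_i^*$ with $\pi(w)$.

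A *section of $R$ on tape $i$* is a language
$$\{w\in\Sigma_i^*\mid (u_1,\dots,u_{i-1},w,u_{i+1},\dots,u_k)\in R\},$$
where the words $u_j$ are fixed. A binary relation is *finite-valued* if its sections on tape 2 have bounded size.

**Example 1.1.** Our running examples are
$$R_{\le}=\{(a^n,b^m)\mid n\text{ even},\ n\le m\},\qquad R_{\ge}=\{(a^n,b^m)\mid n\text{ even},\ n\ge m\}.$$
Every section of $R_\le$ is finite or cofinite. The language $(aa)^*$ is a section of $R_\ge$.

### 1.2 Multitape automata

An *automaton* $A$ is a nondeterministic finite automaton over $\Delta$. It *realizes* the relation $\pi(L(A))$, and such relations are *rational*. We write $L_{p,q}$ for the set of labels of paths from $p$ to $q$. Removing $\varepsilon$-transitions changes these languages by at most the empty word, so we allow such transitions in constructions and otherwise assume there are none. An automaton is *trim* if every state lies on a successful path.

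An automaton is *tape-deterministic* if:

- it is deterministic, possibly incomplete;
- all transitions leaving a given state read the same tape;
- no transition leaves a final state.

Add an end marker $\dashv_i$ to each alphabet and put $R^\dashv=R\cdot(\dashv_1,\dots,\dashv_k)$. The other letters are called *ordinary*. The relation $R$ is *deterministic* if a tape-deterministic automaton realizes $R^\dashv$ [RS59]. Synchronous relations and both running examples are deterministic.

We use two known results.

* **(E1)** Two tape-deterministic automata with $n$ states in total realize the same relation if they agree on all tuples of total length at most $n$ [HK91].
* **(E2)** It is decidable whether a binary rational relation is finite-valued [Web90], and whether two finite-valued rational relations are equal [CK86].

## 2. Logical and algebraic classes of relations

### 2.1 Monoid varieties

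Let $\mathbf V$ be a variety of finite monoids. A *$\mathbf V$-language* is a language recognized by a monoid of $\mathbf V$. These languages are closed under Boolean operations, quotients and inverse morphisms. Let $\mathbf A$ be the variety of aperiodic monoids.

**Throughout, $\mathbf V$ contains $\mathbf A$, and $\mathbf V$-languages are closed under concatenation.**

In particular, being a $\mathbf V$-language does not depend on the ambient alphabet. The assumption holds for the monoids whose subgroups lie in a given variety of groups [Str79]. Examples are $\mathbf A$, which corresponds to FO, and the solvable monoids, which correspond to FO with modular quantifiers [STT95]. We call $\mathbf V$ *decidable* if membership of a finite monoid in $\mathbf V$ is decidable.

**Lemma 2.1.** *Let $\Sigma\subseteq\Theta$. Let $L\subseteq\Theta^*$ be a $\mathbf V$-language whose words all have exactly $n$ letters outside $\Sigma$. Then $L$ is a finite union of products $K_0a_1K_1\cdots a_nK_n$, where $a_j\notin\Sigma$ and each $K_j\subseteq\Sigma^*$ is a $\mathbf V$-language. Hence erasing the letters outside $\Sigma$ maps $L$ to a $\mathbf V$-language.*

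*Proof:* Let $\mu:\Theta^*\to M\in\mathbf V$ recognize $L$. Take the products with $K_j=\mu^{-1}(s_j)\cap\Sigma^*$, for all choices such that $s_0\mu(a_1)s_1\cdots\mu(a_n)s_n\in\mu(L)$. ∎

### 2.2 V-relations

A *$\mathbf V$-relation* is a relation that has a $\mathbf V$-language as a synchronization. Thus the $\mathbf A$-relations are the relations with an FO synchronization.

**Proposition 2.2.**

1. *Every section of a $\mathbf V$-relation is a $\mathbf V$-language.*
2. *$R$ is a $\mathbf V$-relation if and only if $R^\dashv$ is one.*

*Proof:* Let the $\mathbf V$-language $S$ be a synchronization of $R$. The condition "$\pi_j(w)=u_j$ for all $j\ne i$" is star-free. Intersect $S$ with it and erase the letters outside $\Sigma_i$. The result is the corresponding section, which is a $\mathbf V$-language by Lemma 2.1.

For the second claim, append $\dashv_1\cdots\dashv_k$ in one direction. In the other, erase the $k$ end markers using Lemma 2.1. ∎

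**Example 2.3.** The relation $R_\ge$ is not an $\mathbf A$-relation. The relation $R_\le$ is one: its synchronization $(abab)^*b^*$ is not star-free, but its synchronization $(aabb)^*b^*$ is.

## 3. Logic–automaton correspondence

An automaton is a *$\mathbf V$-automaton* if all its languages $L_{p,q}$ are $\mathbf V$-languages. Equivalently, its transition monoid is in $\mathbf V$. It is a *tapewise $\mathbf V$-automaton* if all the languages $L_{p,q}\cap\Sigma_i^*$ are $\mathbf V$-languages. The second condition says nothing about cycles that read two different tapes. We show that both conditions give the same relations.

### 3.1 Simulation with buffers

Let $A$ be a tapewise $\mathbf V$-automaton with state set $Q$ that realizes $R^\dashv$. In Sections 3.1 and 3.2 the alphabets include the end markers.

We build a machine $B$ that reads ahead into buffers and simulates $A$. Whenever it fills two buffers, it interleaves the two tapes in an order that records its configuration.

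Choose $\ell$ so large that, with $m=6+5\ell$,
$$2^\ell\ \ge\ |Q|\,2^k(m+1)^k .$$
A *configuration* is a tuple $c=(q,E,b_1,\dots,b_k)$. Here $q\in Q$, the set $E$ contains the tapes whose end marker has been read, and $b_i\in\Sigma_i^*$ is a buffer of length at most $m$. Tape $i$ is *waiting* if $i\notin E$ and $b_i=\varepsilon$.

The *signature* of $c$ is $(q,E,|b_1|,\dots,|b_k|)$. Fix an injective encoding of signatures by $\ell$ bits. If at least two tapes are waiting in $c$, let $i<j$ be the first two and define the *pattern*
$$\gamma(c)=i\,i\,j\,i\,j\,j\;\delta_1\cdots\delta_\ell\ \in\{i,j\}^m .$$
Here $\delta_t$ is $iiijj$ if the $t$-th bit of the signature is 0, and $iijjj$ otherwise.

If at least two tapes are waiting, $B$ must make the following move.

* **Refill.** Read letters from the tapes in the order $\gamma(c)$, appending each letter to the buffer of its tape. Stop after $m$ letters, or immediately after reading an end marker, whose tape is then added to $E$. The refill is *full* if it reads no end marker.

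Otherwise $B$ chooses a transition $q\xrightarrow{a}q'$ of $A$, with $a$ on tape $i$ say, and changes its state to $q'$ in one of two ways.

* **Silent move.** If $b_i$ begins with $a$, remove this letter from $b_i$.
* **Direct move.** If tape $i$ is waiting, read $a$. Add $i$ to $E$ if $a$ is an end marker.

In an initial configuration, $q$ is initial, $E=\varnothing$ and all buffers are empty. In a final configuration, $q$ is final, $E$ contains all tapes and all buffers are empty. Let $S$ be the language accepted by $B$.

**Lemma 3.1.** *We have $\pi(S)=R^\dashv$. If $A$ is tape-deterministic, then so is the trim minimal automaton of $S$.*

*Proof:* Every computation from an initial configuration satisfies this invariant:

> $(\ast)$ On tape $i$, the word read by $B$ is the word read by the simulated path of $A$, followed by $b_i$.

Buffers are empty in final configurations, so $\pi(S)\subseteq R^\dashv$.

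Conversely, fix a successful path of $A$ and supply its tuple to $B$. A refill is always possible, since a waiting tape still holds its end marker and the refill stops at the first end marker it reads. When no refill is due, the next letter of the path either heads its buffer or is the next unread letter of a waiting tape. It can therefore be simulated. Every move reads a letter or advances the path, so $B$ completes the path. It is then in a final configuration.

Suppose $A$ is tape-deterministic. Then silent moves are forced, and the word read so far determines the next tape to be read. Nothing can be read after all $k$ end markers. These two properties of $S$ say that its trim minimal automaton is tape-deterministic. ∎

### 3.2 Recovering the computation

A *marker* is a word of ordinary letters whose sequence of tapes is a pattern $\gamma(c)$.

**Lemma 3.2.** *In the word read by a computation of $B$, the occurrences of markers are exactly the full refills.*

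*Proof:* Each full refill reads a marker. For the converse, call a position *isolated* if it has two neighbours, all three letters are ordinary, and neither neighbour is on the same tape as the position.

By the shape of the patterns, only the third and fourth positions of a refill can be isolated. This also holds for a refill cut short by an end marker.

Consider an isolated position read by a direct move. After a direct move on an ordinary letter of tape $i$, that tape is still waiting. If the next letter is also read by a direct move, it is therefore on tape $i$. So neither neighbour of our position is read by a direct move. Its left neighbour ends a full refill, and its right neighbour begins a refill. Neither of them is isolated.

Thus two adjacent isolated positions are always the third and fourth positions of a refill. In any occurrence of a marker, the third and fourth positions are isolated. The occurrence therefore starts where a refill starts. Its $m$ letters are ordinary, so this refill is full. ∎

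For configurations $c,c'$, let $Y_{c,c'}$ be the set of words read by computations from $c$ to $c'$ with no full refill. Let $X_{c,c'}$ be the set of words read by computations from $c$ to $c'$ that begin with a full refill and contain no other.

**Lemma 3.3.** *The languages $X_{c,c'}$ and $Y_{c,c'}$ are finite unions of products of one-tape $\mathbf V$-languages.*

*Proof:* Consider a computation with no full refill. At most $k$ of its moves read an end marker, and these include all its refills. It has at most $2km$ silent moves, since each removes a buffered letter.

All its other moves are direct moves on ordinary letters. A maximal sequence of such moves reads the only waiting tape $i$ and changes only the state, say from $p$ to $q$. The possible labels of this sequence form the $\mathbf V$-language
$$L_{p,q}\cap(\Sigma_i\setminus\{\dashv_i\})^* .$$
There are finitely many choices for the remaining moves and the configurations between them. This proves the claim for $Y_{c,c'}$. Finally, $X_{c,c'}$ is a finite union of languages $xY_{c'',c'}$ with $x$ a marker. ∎

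**Proposition 3.4.** *$S$ is a $\mathbf V$-language.*

*Proof:* Consider an occurrence of a marker in an arbitrary word, preceded by the prefix $x$. Its pattern determines a signature. Define its *label* to be the configuration with this signature in which each $b_i$ is the suffix of $\pi_i(x)$ of the prescribed length. The label is undefined if some $\pi_i(x)$ is too short.

Cut a word $w$ just before every occurrence of a marker, obtaining pieces $w=w_0w_1\cdots w_r$. We claim that $w\in S$ if and only if the labels $c_1,\dots,c_r$ are defined and, for some initial $c_0$ and final $c_{r+1}$,
$$w_0\in Y_{c_0,c_1}\qquad\text{and}\qquad w_t\in X_{c_t,c_{t+1}}\quad(1\le t\le r).$$

If these conditions hold, the corresponding computations concatenate to an accepting one. Conversely, in an accepting computation the cuts are the starts of the full refills, by Lemma 3.2. By $(\ast)$, the configuration at each cut is its label. This proves the claim.

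The condition that all labels are defined is first-order. Define the *type* of a piece to be the pair of labels at its ends, with special symbols for the beginning and the end of the word. The remaining condition says that each piece of type $\tau$ belongs to a certain language $Z_\tau$. By Lemma 3.3, $Z_\tau$ is a $\mathbf V$-language.

Let $\#$ be a fresh letter. The set of words $x\#y\#z$ such that $y$ is a piece of type $\tau$ in $xyz$ is first-order definable. By Lemma 2.1 applied to $\mathbf A$, it is a finite union of products $P\#P'\#P''$ of star-free languages. The words that have a piece of type $\tau$ outside $Z_\tau$ then form the union of the products
$$P\,(P'\setminus Z_\tau)\,P''.$$
This is a $\mathbf V$-language. There are finitely many types, so $S$ is a Boolean combination of $\mathbf V$-languages. ∎

### 3.3 The correspondence

**Theorem 3.5.** *For any relation $R$, the following are equivalent.*

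1. *$R$ is a $\mathbf V$-relation.*
2. *A $\mathbf V$-automaton realizes $R$.*
3. *A tapewise $\mathbf V$-automaton realizes $R$.*
4. *$R$ is obtained from one-tape $\mathbf V$-languages by union, product and star, where star is applied only to relations in which every tuple has at least two nonempty components.*

*Moreover, if a tape-deterministic tapewise $\mathbf V$-automaton realizes $R^\dashv$, then one can construct a tape-deterministic $\mathbf V$-automaton that realizes $R^\dashv$.*

*Proof:* For $1\Rightarrow2$, take the minimal automaton of the synchronization. The implication $2\Rightarrow3$ is immediate.

For $3\Rightarrow1$, append a path that reads the end markers. This gives a tapewise $\mathbf V$-automaton for $R^\dashv$. Apply Lemma 3.1, Proposition 3.4 and Proposition 2.2. The first two of these also give the last assertion.

For $3\Rightarrow4$, the language $S$ is the set of labels of successful paths in a finite graph. The first edge of such a path carries a language $Y_{c,c'}$, and the other edges carry languages $X_{c,c'}$. Apply $\pi$ and erase the end markers. By Lemma 3.3, every edge label becomes a finite union of products of one-tape $\mathbf V$-languages. Every tuple coming from some $X_{c,c'}$ has two nonempty components, because of its marker. State elimination therefore uses only permitted stars.

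For $4\Rightarrow3$, disjoint union and concatenation by $\varepsilon$-transitions preserve tapewise $\mathbf V$-automata. For a permitted star, add a fresh state as the only initial and final state, with $\varepsilon$-transitions to the old initial states and from the old final states. A path that reads a single tape visits the fresh state at most once. The new one-tape languages are thus finite unions of products of at most two old ones. ∎

**Corollary 3.6.** *Every rational relation with finite sections is an $\mathbf A$-relation. This includes all length-preserving rational relations.*

*Proof:* A trim automaton for it has no cycle that reads a single tape. Its one-tape languages are therefore finite. ∎

## 4. Algebraic characterization of deterministic relations

### 4.1 Reduction

Let $A$ be a trim tape-deterministic automaton, and let $R_q$ be the relation realized from state $q$. Suppose $q$ reads tape $i$, and let $a\in\Sigma_i$. A successful path from $q$ begins with the first letter of its $i$-th component. Hence
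$$a^{-1}R_q=\begin{cases}R_{q'}&\text{if }q\xrightarrow{a}q',\\ \varnothing&\text{if }q\text{ has no }a\text{-transition.}\end{cases}\tag{1}$$

Call $A$ *reduced* if the relations $R_q$ are pairwise distinct. To reduce $A$, use (E1) to find the classes of states with equal relations. Keep one state in each class, redirect the transitions and the initial state to these representatives, and trim. The result is tape-deterministic. Induction on the total length of a tuple shows that each remaining state keeps its relation.

The reduced automaton is not canonical, since it depends on the order in which $A$ reads its tapes. Nevertheless, any reduced automaton can be used to test definability.

**Proposition 4.1.** *Suppose all sections of $R$ are $\mathbf V$-languages. Then every reduced automaton realizing $R^\dashv$ is a tapewise $\mathbf V$-automaton.*

*Proof:* Fix a state $p$ and a tape $i$, whose alphabet $\Sigma_i$ includes its end marker. By (1), $R_p$ is a left quotient of $R^\dashv$, so its sections are $\mathbf V$-languages. For every tuple $t$, the language
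$$U_t=\{w\in\Sigma_i^*\mid wt\in R_p\}$$
is a right quotient of one of these sections. It is therefore a $\mathbf V$-language.

Choose a finite set $T$ of tuples such that the sets $R_q\cap T$ are nonempty and pairwise distinct. Put
$$K_q=\{w\in\Sigma_i^*\mid (w^{-1}R_p)\cap T=R_q\cap T\}.$$
The languages $K_q$ are pairwise disjoint, and each is a Boolean combination of the $U_t$ with $t\in T$. Let $G$ be the union of the $K_s$ over the states $s$ that read tape $i$. We claim that
$$L_{p,q}\cap\Sigma_i^*\ =\ K_q\setminus\big((\Sigma_i^*\setminus G)\,\Sigma_i^+\big).\tag{2}$$
The right-hand side consists of the words of $K_q$ whose proper prefixes all lie in $G$. It is a $\mathbf V$-language, so (2) proves the proposition.

The inclusion from left to right follows from (1).

Conversely, let $w$ belong to the right-hand side. We show by induction that each prefix of $w$ labels a path from $p$. Let $xa$ be a prefix, and suppose $x$ leads from $p$ to $s$. Then $x\in K_s$ by (1). Since $x\in G$ and the languages $K_s$ are disjoint, $s$ reads tape $i$. The word $xa$ lies in some $K_{s'}$, so $a^{-1}R_s\ne\varnothing$. By (1), $s$ has an $a$-transition.

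Thus $w$ labels a path from $p$. This path ends in $q$, because $w\in K_q$. ∎

### 4.2 Characterization and decision

**Theorem 4.2.** *For a deterministic relation $R$ of any arity, the following are equivalent.*

1. *$R$ is a $\mathbf V$-relation.*
2. *Every section of $R$ is a $\mathbf V$-language.*
3. *Every reduced automaton realizing $R^\dashv$ is a tapewise $\mathbf V$-automaton.*
4. *A tape-deterministic $\mathbf V$-automaton realizes $R^\dashv$.*

*If $\mathbf V$ is decidable, these conditions are decidable from a tape-deterministic automaton for $R^\dashv$. For $\mathbf V=\mathbf A$ the problem is PSPACE-complete.*

*Proof:* Proposition 2.2 gives $4\Rightarrow1\Rightarrow2$. Proposition 4.1 gives $2\Rightarrow3$. By Theorem 3.5, a single reduced tapewise $\mathbf V$-automaton is enough to obtain 4.

To decide the conditions, reduce the given automaton and test the finitely many languages $L_{p,q}\cap\Sigma_i^*$. By (E1), the reduction takes polynomial space.

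Deciding whether a DFA accepts a star-free language is PSPACE-complete [CH91]. This gives the upper bound for $\mathbf A$. For the lower bound, $L\times\{\varepsilon\}^{k-1}$ is an $\mathbf A$-relation exactly when $L$ is star-free. ∎

## 5. Algebraic characterization of finite-valued relations

Let $R\subseteq\Sigma_1^*\times\Sigma_2^*$ be finite-valued and rational. Write $R^{-1}(v)=\{u\mid(u,v)\in R\}$, and assume that all these languages are $\mathbf V$-languages. Fix a trim automaton $A$ for $R$, with state set $Q$.

We shall enlarge the one-tape languages of $A$ to $\mathbf V$-languages. Each section permits some enlargement, and we need one that all sections permit at once.

### 5.1 A uniform congruence

Write $w\sim_r w'$ if all morphisms from $\Sigma_1^*$ to monoids of $\mathbf V$ of size at most $r$ agree on $w$ and $w'$. This congruence has finite index, and its quotient is in $\mathbf V$. Every $\mathbf V$-language is a union of $\sim_r$-classes for all large $r$.

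For $K\subseteq\Sigma_1^*$, let $K^{(r)}$ be the union of the $\sim_r$-classes that meet $K$.

**Lemma 5.1.** *For every $K\subseteq\Sigma_1^*$ there is an $r$ such that, for all words $u,u',v$,*
$$uKu'\subseteq R^{-1}(v)\quad\Longrightarrow\quad uK^{(r)}u'\subseteq R^{-1}(v).$$

*Proof:* For $w\in\Sigma_1^*$, let $\beta(w)$ be the set of triples $(p,o,q)$ such that some path from $p$ to $q$ realizes $(w,o)$. Suppose every word has at most $N$ images under $R$. Paths from $p$ to $q$ can all be completed to successful paths by the same prefix and suffix, since $A$ is trim. Hence $|\beta(w)|\le N|Q|^2$.

If $(uwu',v)\in R$, then a successful path for this pair passes through a triple $(p,o,q)\in\beta(w)$ with $|o|\le|v|$. Call this triple a *witness*. If a witness also belongs to $\beta(w')$, then $(uw'u',v)\in R$.

Suppose the lemma fails. For each $r$, choose $w_r\in K^{(r)}$ and words $u_r,u'_r,v_r$ with
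$$u_rKu'_r\subseteq R^{-1}(v_r),\qquad u_rw_ru'_r\notin R^{-1}(v_r).$$

The sets $\beta(w_r)$ have bounded size. By the sunflower lemma there is an infinite set $I$ of indices such that every triple belongs either to all $\beta(w_r)$ with $r\in I$, or to at most one of them. (Use induction on the size. If some triple lies in infinitely many of the sets, keep those sets and remove the triple. Otherwise choose pairwise disjoint sets greedily.)

Fix $r\in I$. For all large $s$, the language $R^{-1}(v_r)$ is a union of $\sim_s$-classes. Since $w_s$ is $\sim_s$-equivalent to a word of $K$, we obtain
$$(u_rw_su'_r,\ v_r)\in R\qquad\text{for all large }s\in I .$$
Only finitely many triples have $|o|\le|v_r|$. So one triple is a witness for two different $s\in I$, and it then belongs to $\beta(w_r)$. It follows that $(u_rw_ru'_r,v_r)\in R$, a contradiction. ∎

### 5.2 Characterization and decision

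**Proposition 5.2.** *A tapewise $\mathbf V$-automaton realizes $R$.*

*Proof:* Put $K_{p,q}=L_{p,q}\cap\Sigma_1^*$. The sets $K^{(r)}$ shrink as $r$ grows, so a single $r$ satisfies Lemma 5.1 for all the $K_{p,q}$. Write $[w]$ for the $\sim_r$-class of $w$.

Define an automaton $A'$ whose states are the pairs $(p,[w])$.

* The state $(p,[\varepsilon])$ is initial if $p$ is initial in $A$.
* For $a\in\Sigma_1$, there is a transition $(p,[w])\xrightarrow{a}(p,[wa])$.
* For $b\in\Sigma_2$, there is a transition $(p,[w])\xrightarrow{b}(q',[\varepsilon])$ if $[w]$ meets $K_{p,q}$ for some transition $q\xrightarrow{b}q'$ of $A$.
* The state $(p,[w])$ is final if $[w]$ meets $K_{p,q}$ for some final state $q$.

Clearly $L(A)\subseteq L(A')$.

Conversely, let $A'$ accept $w_0b_1w_1\cdots b_nw_n$, with $w_j\in\Sigma_1^*$ and $b_j\in\Sigma_2$. Put $v=b_1\cdots b_n$. The accepting path provides languages $K_0,\dots,K_n$ among the $K_{p,q}$ such that $w_j\in K_j^{(r)}$ and $K_0\cdots K_n\subseteq R^{-1}(v)$. By induction on $j$,
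$$K_0^{(r)}\cdots K_{j-1}^{(r)}\,K_j\cdots K_n\ \subseteq\ R^{-1}(v).$$
For the inductive step, apply Lemma 5.1 to $K_j$, for each $u\in K_0^{(r)}\cdots K_{j-1}^{(r)}$ and each $u'\in K_{j+1}\cdots K_n$. At $j=n+1$ we get $(w_0\cdots w_n,v)\in R$. Hence $A'$ realizes $R$.

Trim $A'$. This does not change the paths between the remaining states. The languages on tape 1 are unions of $\sim_r$-classes. The languages on tape 2 are finite, because a cycle on tape 2 would give some word infinitely many images. ∎

**Theorem 5.3.** *A finite-valued rational relation $R$ is a $\mathbf V$-relation if and only if $R^{-1}(v)$ is a $\mathbf V$-language for every word $v$. If $\mathbf V$ is decidable, then this property is decidable, and a $\mathbf V$-automaton for $R$ can be constructed when one exists.*

*Proof:* Necessity is Proposition 2.2. Sufficiency follows from Proposition 5.2 and Theorem 3.5.

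To decide the property, run two searches in parallel. The first enumerates the words $v$ and tests whether the regular language $R^{-1}(v)$ fails to be a $\mathbf V$-language. The second enumerates the $\mathbf V$-automata and uses (E2) to test whether their relation is finite-valued and equal to $R$. By the characterization, exactly one search succeeds. ∎

## 6. Remarks, examples and counter-examples

### 6.1 Functions

By Theorem 5.3, a rational function is an $\mathbf A$-relation exactly when the preimage of each word is star-free.

The functions defined by the FO-translations of [Lho15] have this property. Indeed, a formula expressing $f(u)=v$ can quantify over the at most $|v|$ positions that produce output. The inclusion is strict: the function $a^{2n}\mapsto b^{2n}$ has the star-free synchronization $(aabb)^*$, but its domain is not star-free.

### 6.2 Unions of two deterministic relations

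**Proposition 6.1.** *Some union of two deterministic binary relations has only star-free sections and is not an $\mathbf A$-relation.*

*Proof:* Let
$$R=\{(a^nc^i,\ d^jb^m)\mid (n\text{ is even and }i=j)\text{ or }n\ge m\}.$$
Each of the two conditions defines a deterministic relation.

A nonempty section on tape 1 is the union of $a^ma^*c^*$ and a finite set. A nonempty section on tape 2 is $d^*\{\varepsilon,b,\dots,b^n\}$, possibly together with $d^ib^*$. All these languages are star-free.

Suppose $R$ has a star-free synchronization $S$, accepted by a DFA with $s$ states. Choose $N\ge1$ such that $xy^Nz\in S\Leftrightarrow xy^{N+1}z\in S$ for all $x,y,z$. Take an even $n\ge N(s+2)$, and put $m=n+2$ and $i=N(n+1)$. Choose $w\in S$ with $\pi(w)=(a^nc^i,d^ib^m)$.

The word $w$ has no factor $a^N$ or $d^N$, since lengthening such a factor by one letter would give a pair outside $R$.

Let $w'$ be the shortest prefix of $w$ containing all the $a$'s. It contains no $c$. It contains no $b$ either: otherwise the $i$ letters $d$ would occur in it, separated by at most $n$ letters $a$, and would form a factor $d^N$. So $w'\in\{a,d\}^*$.

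As $w'$ has $n$ letters $a$ and no factor $a^N$, it has more than $s$ letters $d$. Two of these are read from the same state. Deleting the loop between them gives a word of $S$ with fewer $d$'s than $c$'s and fewer $a$'s than $b$'s. Its pair is not in $R$, a contradiction. ∎

**Proposition 6.2.** *It is undecidable whether the union of two given deterministic binary relations is an $\mathbf A$-relation.*

*Proof:* Let $g,h:X^*\to\Gamma^*$ be nonerasing morphisms forming an instance of Post's correspondence problem, and let $a\notin X$. The relations
$$D_1=\{(a^{2n}x,\ g(x))\mid n\ge0,\ x\in X^+\},$$
$$D_2=\{(a^nx,\ y)\mid n\ge0,\ x\in X^*,\ y\ne h(x)\}$$
are deterministic.

If the instance has no solution, then $D_1\cup D_2=D_2$. The sections of $D_2$ on tape 2 are empty or cofinite. Those on tape 1 have the form $a^*(X^*\setminus F)$ with $F$ finite. By Theorem 4.2, $D_2$ is an $\mathbf A$-relation.

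If $x$ is a solution, then the preimage of $g(x)$ under $D_1\cup D_2$ meets $a^*x$ in exactly $(aa)^*x$. This section is not star-free, so the union is not an $\mathbf A$-relation. ∎

## Conclusion

For deterministic and for finite-valued relations, the existence of a first-order synchronization depends only on the individual sections, and it is decidable. Both statements fail for unions of two deterministic relations, which are realized by automata with at most two successful paths per tuple.

The main case left open is that of unambiguous relations, with at most one successful path per tuple. Their equivalence is decidable [HK91], but neither Proposition 4.1 nor Lemma 5.1 covers them. The procedure of Theorem 5.3 also comes with no complexity bound. Finally, our proofs use closure under concatenation, so they do not apply to the individual levels of the quantifier alternation hierarchy.

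## Bibliography

[BG23] P. Bergsträßer and M. Ganardi. Revisiting membership problems in subclasses of rational relations. *LICS*, 2023. arXiv:2304.11034.

[Boj14] M. Bojańczyk. Transducers with origin information. *ICALP*, 2014. arXiv:1309.6124.

[CCP20] M. Cadilhac, O. Carton and C. Paperman. Continuity of functional transducers: a profinite study of rational functions. *Log. Methods Comput. Sci.* 16(1), 2020.

[CH91] S. Cho and D. T. Huynh. Finite-automaton aperiodicity is PSPACE-complete. *Theor. Comput. Sci.* 88, 1991.

[CK86] K. Culik II and J. Karhumäki. The equivalence of finite valued transducers (on HDT0L languages) is decidable. *Theor. Comput. Sci.* 47, 1986.

[CS12] S. Crespi Reghizzi and P. San Pietro. From regular to strictly locally testable languages. *Int. J. Found. Comput. Sci.* 23, 2012.

[FGL19] E. Filiot, O. Gauwin and N. Lhote. Logical and algebraic characterizations of rational transductions. *Log. Methods Comput. Sci.* 15(4), 2019. arXiv:1705.03726.

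[FL15] D. Figueira and L. Libkin. Synchronizing relations on words. *Theory Comput. Syst.* 57, 2015.

[HK91] T. Harju and J. Karhumäki. The equivalence problem of multitape finite automata. *Theor. Comput. Sci.* 78, 1991.

[Lho15] N. Lhote. Towards an algebraic characterization of rational word functions. arXiv:1506.06497, 2015.

[LST94] C. Lautemann, T. Schwentick and D. Thérien. Logics for context-free languages. *CSL*, 1994.

[MP71] R. McNaughton and S. Papert. *Counter-free automata*. MIT Press, 1971.

[MV97] M. Madonia and S. Varricchio. Some decisional problems on rational relations. *Theor. Comput. Sci.* 180, 1997.

[Niv68] M. Nivat. Transductions des langages de Chomsky. *Ann. Inst. Fourier* 18, 1968.

[RS59] M. O. Rabin and D. Scott. Finite automata and their decision problems. *IBM J. Res. Dev.* 3, 1959.

[Sch65] M.-P. Schützenberger. On finite monoids having only trivial subgroups. *Inform. Control* 8, 1965.

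[Str79] H. Straubing. Aperiodic homomorphisms and the concatenation product of recognizable sets. *J. Pure Appl. Algebra* 15, 1979.

[STT95] H. Straubing, D. Thérien and W. Thomas. Regular languages defined with generalized quantifiers. *Inform. Comput.* 118, 1995.

[Web90] A. Weber. On the valuedness of finite transducers. *Acta Inform.* 27, 1990.
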